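\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\bigskip}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\dist}{dist}

\title{Faster Motion Planning for a Fixed Number of Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-0.6in}

\begin{abstract}
Given a polygonal domain with $n$ vertices and $k$ disks inside it, we study the problem of deciding whether the disks can be moved to prescribed positions without collisions. Here $k\ge 3$ is fixed, the radii are within a fixed ratio of each other (e.g., the disks are congruent), and the input numbers are $L$-bit integers. We obtain two results.
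\begin{enumerate}
\item Three disks could previously be handled with $O(n^3)$ operations [Yap, 1984], and $k$ disks with $O(n^k)$ operations. We give an exact deterministic algorithm of $n^{k-1}L^{O(1)}$ time. It needs no assumption on clearance or on the density of the obstacles. For three disks and polynomially bounded coordinates, the time is $O(n^2\log^{O(1)}n)$.
\item If each disk is confined to the region that it could reach in the absence of the others, then the free configuration space has at most $n^{k-1}L^{O(1)}$ connected components. We construct instances with $L=O(\log n)$ and $\Omega(n^{k-1})$ components. The exponent $k-1$ is therefore tight, both for the number of components and for the time needed to compute all of them.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider coordinated motion planning for disks. Let $W$ be a closed bounded polygonal domain with $n$ vertices, possibly with holes, and let $k$ open disks of radii $r_1,\ldots,r_k$ be given. A {\em configuration} is a tuple $\bp=(p_1,\ldots,p_k)$ of centers. It is {\em free} if the disks lie in $W$ and are pairwise disjoint. Given two free configurations $\bs$ and $\bt$, the problem is to decide whether a path of free configurations joins them.

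This is one of the oldest problems in algorithmic motion planning. Schwartz and Sharir~\cite{SS83} solved it in $O(n^3)$ time for two disks and in $O(n^{13})$ time for three. Yap~\cite{Yap84} improved these bounds to $O(n^2)$ and $O(n^3)$, and Ramanathan and Alagar~\cite{RA85} studied general $k$. Sharir and Sifrony~\cite{SS91} gave a general quadratic method for two robots, based on cell decompositions. Cutting the free space of each disk into $O(n)$ cells and examining all tuples of cells in this manner takes $O(n^k)$ time for any fixed $k$. We know of no earlier algorithm with a smaller exponent for any $k\ge3$, even for congruent disks and small integer coordinates.

Better bounds are known under additional assumptions. Aronov, de Berg, van der Stappen, \v{S}vestka, and Vleugels~\cite{ABSSV99} obtained $O(n\log n)$ time for two or three robots of bounded reach in a low-density environment. Adler, de Berg, Halperin, and Solovey~\cite{ABHS13} treated unlabeled unit disks with well-separated start and target positions in a simple polygon. If $k$ is part of the input, the problem is PSPACE-hard~\cite{ABB25}. Much recent work on fixed $k$ concerns approximately shortest motions; see, e.g.,~\cite{AHSS23,AHS25,BLSX26}.

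In this paper, we lower the exponent by one for every $k\geq 3$, in arbitrary polygonal domains. We regard $k$ and the ratio of the largest to the smallest radius as constants. All coordinates and radii are $L$-bit integers, so $\log n=O(L)$. We count bit operations, and $\tO(\cdot)$ hides a factor $L^{O(1)}$ whose exponent depends on $k$. (The classical bounds count real arithmetic operations and allow arbitrary radii.)

\paragraph{Deciding reachability.}
Consider the set of centers at which disk $i$ lies in $W$, and let $F_i$ be its connected component containing $s_i$. With $d_{ij}=r_i+r_j$, define
$$X=\{\bp\in F_1\times\cdots\times F_k \;:\; |p_i-p_j|\ge d_{ij}\text{ for all }i\ne j\}.$$
Every motion from $\bs$ stays in $X$. In $\tO(n^{k-1})$ time we construct a {\em connectivity graph} of $X$, i.e., a graph whose components correspond one-to-one to those of $X$, and we locate $\bs$ and $\bt$ in it (Theorem~\ref{theo:main}).

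\paragraph{The number of components.}
It follows that $X$ has $\tO(n^{k-1})$ components. We show that it can have $\Omega(n^{k-1})$ components, already for congruent disks and $L=O(\log n)$ (Theorem~\ref{theo:lower}). So no algorithm that constructs a connectivity graph has a smaller exponent than ours.

\paragraph{Techniques from earlier work.}
We first localize the problem to neighboring cells. Wang~\cite{Wang22} uses such a reduction for unit-disk range searching, so that the circles in a cell behave like lines. Our cells come from overlaying a graded subdivision with the obstacles, as in Hershberger and Suri~\cite{HS99}. Our treatment of a disk far from all others is in the spirit of~\cite{ABSSV99,AHSS23}. Boundary curves are stored in a variant of Ballard's strip trees~\cite{Ballard81}, and our packing arguments resemble those for well-separated pairs~\cite{CK95}. The new ingredients are the Counting Lemma (Lemma~\ref{lem:count}) and the elimination of the boundary of one $F_i$ (Lemma~\ref{lem:good}).

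\medskip
Section~\ref{sec:alg} gives the algorithm and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:con} lists the questions that remain.

\section{Motion planning for $k$ disks}
\label{sec:alg}

We scale so that $1\le r_i\le\rho$ for a constant $\rho$. The boundary $\partial F_i$ consists of $O(n)$ line segments and circular arcs of radius $r_i$~\cite{KLPS86}. It can be obtained in $\tO(n)$ time from the Voronoi diagram of $\partial W$~\cite{Yap87}. After a slight decrease of the radii, which preserves the components of $X$ (see the appendix), $\partial F_i$ is a union of disjoint simple closed curves.

If we walk along $\partial F_i$ with $F_i$ on our left, we turn left at every corner. We turn right only along circular arcs, at rate at most $1$. Hence every portion of $\partial F_i$ satisfies
\begin{equation}\label{eq:turn}
\text{total absolute turning}\ \le\ |\text{net turning}|+2\cdot\text{length}.
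\end{equation}

We call a set {\em simple} if it is compact and is defined by a first-order formula with $O(1)$ variables and $O(1)$ polynomials of degree $O(1)$ with $O(L)$-bit coefficients. We use the following standard facts~\cite{BPR06}. A simple set has $O(1)$ components. In $\tO(1)$ time we can compute them, choose a sample point in each, and find the one containing a given simple point. Distinct numbers defined by such formulas differ by at least $2^{-O(L)}$. Each point that we construct is defined by $O(1)$ input numbers and $O(1)$ further rationals of $O(L)$ bits, so these facts apply throughout.

\paragraph{An overview.}
We cut each $F_i$ into pieces, so that a piece with many vertices is small and its boundary chains are nearly straight. For a tuple of such pieces, we repeatedly halve all $k$ of them, which gives $O(2^{\lambda k})$ tuples after $\lambda$ rounds. A possible contact between disks $i$ and $j$ is {\em steep} at $i$ if moving $p_i$ along its boundary changes $|p_i-p_j|$ at a nearly constant nonzero rate. Suppose that all contacts of some disk are steep at that disk, and that no cycle of contacts passes through it. Then almost all of its boundary vertices can be ignored, which saves a factor of $n$, and we stop halving. The main point, which rests on~\eqref{eq:turn}, is that only $\tO(2^{\lambda(k-1)})$ tuples survive $\lambda$ rounds.

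Section~\ref{sec:pieces} constructs the pieces and Section~\ref{sec:basic} explains how they are halved. Section~\ref{sec:count} proves the Counting Lemma. Sections~\ref{sec:good} and~\ref{sec:box} solve the problem for one tuple of pieces, and Section~\ref{sec:all} combines the tuples.

\subsection{Reducing the problem to tuples of pieces}
\label{sec:pieces}

Let $\eps>0$ be a sufficiently small constant, depending on $\rho$. A {\em wall} is a portion of $\partial F_i$, or a line segment, whose length plus total absolute turning is at most $\eps/2$. A {\em slab} is a subset of $F_i$ that has the form $\{(x,y): x\in I,\ g(x)\le y\le f(x)\}$ in some Cartesian coordinate system, where $I$ is an interval and the graphs of $g\le f$ are walls. The $x$-coordinates of the vertices of the two walls cut $I$ into {\em elementary intervals}, whose number is the {\em weight} of the slab. A simple set has weight $1$.

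For $i\neq j$, a subset of $F_i$ and a subset of $F_j$ are {\em near} if their distance is less than $d_{ij}$.

\begin{lemma}\label{lem:pieces}
In $\tO(n^2)$ time we can cover each $F_i$ by connected subsets, called {\em pieces}, with the following properties.
\begin{enumerate}
\item Each piece is a simple set or a slab, and the total weight is $O(nL)$.
\item Two distinct pieces of the same $F_i$ intersect in a simple set.
\item Each piece intersects, or is near, only $O(1)$ other pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the set of vertices of $W$ and of all $\partial F_i$, and let $s_0=10\rho$. We build a quadtree whose root contains $W$ in its interior and has side $2^hs_0$ with $h\geq 1$. A square of side $s>s_0$ is split if a point of $V$ is within distance $s$ of it. After a tiny shift of the root, no edge of $W$ or of any $\partial F_i$ passes through a corner of a square. There are $O(nL)$ leaves. Those of side $s_0$ are {\em small} and the others are {\em large}.

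Every point of a leaf of side $s$ is within distance $5s$ of $V$, because its parent was split. Let $Q$ be a large leaf of side $s$, and let $Q^*$ be its $(s/2)$-neighborhood. All points of $Q^*$ are farther than $s/2\ge10\rho$ from $V$. Thus every leaf meeting $Q^*$ has side at least $s/10$, and there are $O(1)$ such leaves. Also, $\partial W$ passes through $Q^*$ as a set of disjoint straight chords. So does each $\partial F_i$, since its circular edges lie within distance $\rho$ of $V$.

\smallskip\noindent{\em Cells.}
A {\em cell} is a component of $W\cap Q$, for a large leaf $Q$, that meets some $F_i$. It is a convex polygon with at most four chords on its boundary, since each chord cuts off a corner of $Q$. Call two sets {\em close} if a segment in $W$ of length at most $2\rho$ joins them. We claim that each cell or small leaf is close to $O(1)$ cells and small leaves.

Everything close to a cell $K\subseteq Q$ meets the component of $W\cap Q^*$ containing $K$. This component is convex, so it meets at most one cell in each of $O(1)$ leaves. A small leaf has $O(1)$ leaves within constant distance, all of side $O(1)$. A large leaf of side $O(1)$ has $O(1)$ cells, because each cell contains the center of a unit disk in $W$, and these disks are disjoint for different cells. This proves the claim.

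\smallskip\noindent{\em Corridors.}
A cell is {\em ordinary} if it is bounded by exactly two chords and contains no corner of any leaf. It is then a quadrilateral with two {\em ends} on $\partial Q$. A cell with fewer than two chords contains a corner. At most two cells of $Q$ have more than two chords, since the dual tree of the chords has at most four leaves. Hence only $O(nL)$ cells are not ordinary.

If $F_i$ meets an ordinary cell, then a straight edge of $\partial F_i$ passes through both of its ends. So each end is shared with another cell or with a small leaf. We merge each maximal sequence of ordinary cells sharing ends into a {\em corridor}, which is a convex quadrilateral between two edges of $W$. The last cell of a corridor touches a non-ordinary cell or a small leaf, so by the claim there are $O(nL)$ corridors. A segment in $W$ can leave a corridor only through its first or last cell. Therefore the claim remains true after the merging.

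For each corridor or non-ordinary cell $K$, we make $F_i\cap K$ a piece if it is nonempty. This set is convex. Indeed, for $p,q\in F_i\cap K$, the segment $pq$ crosses no edge of $W$. Its distance to an edge is thus attained at an endpoint of one of the two, and is at least $r_i$. The piece is simple because $\partial F_i$ crosses $K$ in disjoint chords.

\smallskip\noindent{\em Small leaves.}
Fix $i$. The length of $\partial F_i$ in a region of constant diameter is $O(1)$. To see this, erect an outward normal segment of length $1/2$ at each smooth point of $\partial F_i$. A point of such a segment has a unique nearest point on $\partial W$, which determines the segment. So the segments are disjoint, and they sweep an area of at least one quarter of the length.

Let $Q$ be a small leaf. Averaging over the side length, we find a concentric square $Q^+$ of side between $s_0+1$ and $s_0+2$ whose boundary meets $\partial F_i$ in $O(1)$ transversal crossings. The set $F_i\cap Q^+$ is bounded by $O(1)$ simple closed curves. Indeed, $O(1)$ of them touch $\partial Q^+$, at most one is the outer boundary of $F_i$, and each of the others surrounds a hole, so it turns right by $2\pi$ and has length at least $2\pi$. Each curve has net turning $\pm2\pi$, and its corners on $\partial Q^+$ are left turns. By~\eqref{eq:turn}, the total absolute turning is $O(1)$. Averaging over directions, we find an $x$-axis for $Q^+$, not parallel to a side of $Q$, such that these curves reverse their $x$-direction $O(1)$ times. Both choices can be made by sorting $O(n)$ critical values.

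Let $\Sigma$ be the union of the small leaves. The boundaries of the squares $Q^+$ cut $\Sigma$ into polygons with $O(1)$ sides. Each polygon $R$ lies in some $Q^+$, whose $x$-axis we use, and each $Q^+$ contains $O(1)$ polygons. The boundary of $R$ crosses $\partial F_i$ only $O(1)$ times; on $\partial\Sigma$ this holds because the adjacent large leaves have $O(1)$ cells. We can therefore cut the boundary of $F_i\cap R$ into $O(1)$ $x$-monotone walls. The vertical lines through their endpoints cut $F_i\cap R$ into $O(1)$ slabs. These are the remaining pieces.

Each vertex of $\partial F_i$ lies on $O(1)$ slabs, which gives the first property. Two pieces meet only along the $O(1)$ straight cuts bounding them, which gives the second. If two disks in $W$ overlap, the segment between their centers lies in $W$. Hence near pieces are close, and the third property follows from the claim. Each leaf is processed in $\tO(n)$ time by inspecting all edges. The intersecting pairs and the near pairs are found by brute force in $\tO(n^2)$ time.
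\end{proof}

\subsection{Basic concepts and observations}
\label{sec:basic}

Let $J$ be a sub-arc of a wall of a slab, with left endpoint $a$ and right endpoint $b$. Let $T(J)$ be the shortest arc of the unit circle containing all unit tangents of $J$, directed from left to right, and let $C$ be the cone that it spans. The parallelogram $\Pi(J)=(a+C)\cap(b-C)$ contains $J$, has the same $x$-range as $J$, and has diameter $|a-b|$. If $J'\subseteq J$, then $T(J')\subseteq T(J)$ and $\Pi(J')\subseteq\Pi(J)$.

\paragraph{Nodes and atoms.}
Consider a slab with top wall $J$ and bottom wall $J'$. We {\em resolve} it as follows.

Suppose first that the lower boundary of $\Pi(J)$ is nowhere below the upper boundary of $\Pi(J')$. Then we cut the slab into the part of $\Pi(J)$ on or below $J$, the part of $\Pi(J')$ on or above $J'$, and the closed region between the parallelograms. The last is a simple set. The first is a {\em single node} $v$, with arc $J$, $\Pi_v=\Pi(J)$, and $T_v=T(J)$. The second is a single node with arc $J'$.

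Otherwise the whole slab is a {\em double node} $v$ with arcs $J$ and $J'$. We let $\Pi_v$ be the convex hull of $\Pi(J)\cup\Pi(J')$ and let $T_v=T(J)\cup T(J')$. In this case the parallelograms intersect. So do $T(J)$ and $T(J')$: if they were disjoint, a line with an intermediate direction through the left or the right endpoint of $J$ would put us in the first case.

A node $v$ has the weight $m_v$ of its $x$-interval. If $m_v\geq 2$, we cut that interval into two halves of weights $\lfloor m_v/2\rfloor$ and $\lceil m_v/2\rceil$. If $v$ is double, we resolve the slab over each half. If $v$ is single with arc $J$, we cut its part over each half into the single node of the corresponding sub-arc of $J$ and a simple set between the two parallelogram boundaries. The resulting sets are the {\em children} of $v$, and we continue recursively.

Nodes of weight $1$ are simple. We refer to them, and to all other simple sets produced so far, as {\em atoms}, and we reserve the word {\em node} for weight at least $2$. By construction, two children of a node intersect in a simple set, and $v$ is the union of $O(m_v)$ atoms. At depth $\lambda$ below $v$ there are at most $2^{\lambda+1}$ nodes, each of weight at most $2m_v/2^\lambda$. Membership in a node can be tested by binary search. From now on each slab of Lemma~\ref{lem:pieces} is replaced by the at most three sets into which it resolves. The lemma remains valid, and every piece is a node or an atom.

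For a node $v$, let $\ell_v$ be the diameter of $\Pi_v$, let $\phi_v$ be the diameter of $T_v$, and let $\sigma_v=\ell_v+\phi_v$. Both $\ell_v$ and $\phi_v$ are at most the sums of the corresponding values for the arcs of $v$. In particular $2^{-O(L)}\le\ell_v\le\sigma_v\le\eps$. We write $\tau^\perp$ for a vector $\tau$ rotated by a right angle.

\begin{observation}\label{obs:thin}
Every chord of an arc of $v$ is parallel to a vector of $T_v$. If a node $w$ is a descendant of $v$, then $\Pi_w\subseteq\Pi_v$ and $T_w\subseteq T_v$. For $z,z'\in\Pi_v$ and $\tau\in T_v$, we have $|(z-z')\cdot\tau^\perp|\le4\ell_v\phi_v$.
\end{observation}
\begin{proof}
The first two statements follow from the definitions. Let $J$ be an arc of $v$ with left endpoint $a$. For $z\in\Pi(J)$, the vector $z-a$ has length at most $\ell_v$ and direction in $T_v$, so $|(z-a)\cdot\tau^\perp|\le\ell_v\phi_v$. Thus $\Pi(J)$ has width at most $2\ell_v\phi_v$ in direction $\tau^\perp$. Finally, the two parallelograms of a double node intersect.
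\end{proof}

\begin{lemma}\label{lem:pack}{\em (Packing Lemma)}
Fix a point $z$, a vector $\tau$, and a constant $c$. Among the nodes $w$ at a given depth below a given node,
\begin{enumerate}
\item $O(L)$ satisfy $\dist(z,\Pi_w)\le c\,\ell_w$;
\item $O(L)$ satisfy $\dist(z,\Pi_w)+\dist(\tau,T_w)\le c\,\sigma_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The values $\ell_w$ and $\sigma_w$ fall into $O(L)$ ranges of the form $[R,2R]$. We show that each range contributes $O(1)$ nodes. Note that arcs of different nodes on the same wall do not overlap. Also, the length of any sub-arc of a wall is at most twice the distance between its endpoints.

In the first statement, each node has an arc of length at least $R/2$ within distance $O(R)$ of $z$. Each of the two walls has room for $O(1)$ such arcs.

In the second statement, each node has an arc whose length plus total absolute turning is at least $R/2$. Consider those arcs that lie on one wall, and the portion of the wall from the first of them to the last. Its endpoints are within $O(R)$ of $z$, so its length is $O(R)$. Its first and last tangents are within $O(R)$ of $\tau$, so its net turning is $O(R)$. By~\eqref{eq:turn}, its total absolute turning is $O(R)$. Hence it contains $O(1)$ of the arcs.
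\end{proof}

\paragraph{Boxes.}
A {\em box} is a tuple $B=(v_1,\ldots,v_k)$, where $v_i\subseteq F_i$ is a node or a simple set. We write $m_i$, $\Pi_i$, $\ell_i$, and so on, for the quantities of $v_i$, and we let $X_B=X\cap(v_1\times\cdots\times v_k)$. To {\em solve} $B$ means to construct the following.
\begin{enumerate}
\item A set of {\em labels}. Each label stands for a connected subset of $X_B$ and carries a sample point from it.
\item A procedure that, given a point of $X_B$, returns a label containing it in $\tO(1)$ time.
\item A set of {\em links} between labels, such that two labels are joined by a chain of links if and only if they lie in the same component of $X_B$.
\end{enumerate}
A box of simple sets can be solved in $\tO(1)$ time.

Suppose that we have solved all boxes obtained from $B$ by replacing the node $v_j$ with one of its children. Then we can {\em merge} them into a solution for $B$. For any two such boxes $B'$ and $B''$, we take a set of points meeting every component of $X_{B'}\cap X_{B''}$, and we link the labels returned for each point in $B'$ and in $B''$. A query descends to a child containing $p_j$. All our recursions have depth $O(\log n)$, so queries take $\tO(1)$ time.

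The intersection $D$ of two children is simple. We can thus obtain the points by combining $D$ with every tuple of atoms of the other $v_l$ and solving the resulting boxes of simple sets. Hence a merge takes $\tO(\prod_{l\ne j}m_l)$ time.

\begin{observation}\label{obs:brute}
A box, for any fixed number of disks, can be solved in $\tO(\prod_l m_l)$ time.
\end{observation}
\begin{proof}
Split $v_1$ recursively down to its atoms, then split $v_2$ in each resulting box, and so on. There are $O(\prod_{l\le j}m_l)$ merges for index $j$, and each takes $\tO(\prod_{l>j}m_l)$ time.
\end{proof}

\subsection{Counting Lemma}
\label{sec:count}

In this subsection all entries of a box are nodes. A box is {\em blocked} if, for some $i\neq j$, all distances between $\Pi_i$ and $\Pi_j$ are less than $d_{ij}$. In that case $X_B=\emptyset$.

Let $B$ be a box that is not blocked. Its {\em contact graph} has the vertices $1,\ldots,k$, and it has an edge $ij$ if some distance between $\Pi_i$ and $\Pi_j$ is less than $d_{ij}$. For an edge $ij$, some distance then equals $d_{ij}$, and all distances are within $\ell_i+\ell_j$ of $d_{ij}$. Define
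$$U_{ij}=\Big\{\frac{q-p}{|q-p|}: p\in\Pi_i,\ q\in\Pi_j\Big\},\qquad
\alpha_{ij}=\min\{|\tau\cdot u|:\tau\in T_i,\ u\in U_{ij}\}.$$
Since the distances exceed $1$, the set $U_{ij}$ is a circular arc of diameter at most $\ell_i+\ell_j$. Therefore
\begin{equation}\label{eq:alpha}
\alpha_{ij}\le|\tau\cdot u|\le\alpha_{ij}+\sigma_i+\ell_j\qquad\text{for all }\tau\in T_i,\ u\in U_{ij}.
\end{equation}
Let $w$ be $v_i$ or a node below it, and let $z,z'\in\Pi_w$. Decomposing $z-z'$ along $\tau$ and $\tau^\perp$ for some $\tau\in T_w$, and using Observation~\ref{obs:thin}, we get
\begin{equation}\label{eq:extent}
|(z-z')\cdot u|\le(\alpha_{ij}+5\sigma_i+\ell_j)\,\ell_w\qquad\text{for all }u\in U_{ij}.
\end{equation}
Also, as $\Pi_i$ is convex, the mean value theorem shows that for $z,z'\in\Pi_i$ and $q\in\Pi_j$,
\begin{equation}\label{eq:mvt}
|z'-q|-|z-q|=(z-z')\cdot u\qquad\text{for some }u\in U_{ij}.
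\end{equation}

We say that the edge $ij$ is {\em steep at $i$} if $\alpha_{ij}\ge\sigma_i+\ell_j$, and {\em flat at $i$} otherwise. If it is steep at $i$, the right side of~\eqref{eq:extent} is at most $6\alpha_{ij}\ell_w$.

\begin{lemma}\label{lem:steep}
Let $ij$ be steep at $i$, and let $\mathcal{W}$ be a set of nodes at the same depth below $v_i$, with a point $z_w\in\Pi_w$ for each $w\in\mathcal{W}$. Then $|\mathcal{W}|=O(L)$ in each of the following cases.
\begin{enumerate}
\item For all $w,w'\in\mathcal{W}$ there is $u\in U_{ij}$ with $|(z_w-z_{w'})\cdot u|\le8\alpha_{ij}(\ell_w+\ell_{w'})$.
\item There is $q\in\Pi_j$ such that $\big||z_w-q|-d_{ij}\big|\le8\alpha_{ij}\ell_w$ for all $w\in\mathcal{W}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The second case reduces to the first by~\eqref{eq:mvt}. In the first case, we may assume that all nodes have an arc on the same wall. Let $a_w$ be a point on this arc of $w$. The chord $a_w-a_{w'}$ is parallel to a vector of $T_i$, so by~\eqref{eq:alpha} and~\eqref{eq:extent},
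$$\alpha_{ij}|a_w-a_{w'}|\le|(a_w-a_{w'})\cdot u|\le14\alpha_{ij}(\ell_w+\ell_{w'}).$$
Choose $w'$ with the smallest $\ell_{w'}$. Then $\dist(a_{w'},\Pi_w)\le28\ell_w$ for all $w$, and Lemma~\ref{lem:pack}(1) applies.
\end{proof}

A vertex $i$ of the contact graph is an {\em anchor} if it lies on no cycle and all its edges are steep at $i$. A box that is not blocked is {\em good} if it has an anchor, and {\em bad} otherwise.

A {\em descendant of $B$ at depth $\lambda$} is obtained by replacing every $v_i$ with a node at depth $\lambda$ below it. The {\em status} of a box that is not blocked consists of its contact graph and the set of flat ends of its edges. When we pass to a descendant, $\alpha_{ij}$ cannot decrease, and $\sigma_i$ and $\ell_j$ cannot increase. So edges and flat ends can only disappear, and the status changes at most $3\binom{k}{2}$ times along any chain of descendants.

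\begin{lemma}\label{lem:count}{\em (Counting Lemma)}
A bad box $B$ has $O(L\cdot2^{\lambda(k-1)})$ descendants at depth $\lambda$ that are not blocked and have the same status as $B$.
\end{lemma}
\begin{proof}
For every node $w$ fix a point $p_w\in\Pi_w$ and a unit vector $\nu_w$ perpendicular to a vector of $T_w$. Let $B'=(v_1',\ldots,v_k')$ be a descendant as in the lemma. Primed symbols, including $p_i'$ and $\nu_i'$, refer to $B'$, and unprimed ones refer to $B$.

We distinguish $O(1)$ cases, where the choice of indices and signs is part of the case. In each case one node of $B'$ has only $O(L)$ possibilities once the other $k-1$ nodes are fixed. This proves the lemma, as every node has $O(2^\lambda)$ possibilities.

Suppose that an edge $ij$ is flat at $i$. By~\eqref{eq:alpha} for $B'$, the direction of $p_j'-p_i'$ is within $O(\sigma_i'+\ell_j')$ of $\nu_i'$ or $-\nu_i'$. Its length is within $\ell_i'+\ell_j'$ of $d_{ij}$. Hence
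\begin{equation}\label{eq:flat}
p_j'=p_i'\pm d_{ij}\nu_i'+O(\sigma_i'+\ell_j').
\end{equation}

\smallskip\noindent{\em Case 1: some edge $ij$ is flat at $i$ and $\ell_j'\ge\sigma_i'$.}
By~\eqref{eq:flat}, $\Pi_j'$ is within $O(\ell_j')$ of a point determined by $v_i'$. Lemma~\ref{lem:pack}(1) leaves $O(L)$ possibilities for $v_j'$.

In the remaining cases we assume that Case~1 does not occur. Then, whenever $ij$ is flat at $i$, the error term in~\eqref{eq:flat} is $O(\sigma_i')$, and
\begin{equation}\label{eq:flatextent}
\alpha_{ij}'+5\sigma_i'+\ell_j'\le8\sigma_i'.
\end{equation}

\smallskip\noindent{\em Case 2: some edge $ij$ is flat at both ends.}
Say $\sigma_i'\ge\sigma_j'$. Applying~\eqref{eq:flat} at both ends gives $p_i'=p_j'\pm d_{ij}\nu_j'+O(\sigma_i')$ and $\nu_i'=\pm\nu_j'+O(\sigma_i')$. Given $v_j'$, Lemma~\ref{lem:pack}(2) leaves $O(L)$ possibilities for $v_i'$.

\smallskip\noindent{\em Case 3: two edges $ij$ and $il$ are both flat at $i$.}
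If the signs in~\eqref{eq:flat} were equal for $j$ and $l$, all distances between $\Pi_j'$ and $\Pi_l'$ would be at most $|r_j-r_l|+O(\eps)\le d_{jl}-2+O(\eps)$. For small $\eps$ the box $B'$ would be blocked. So the signs are opposite, and
$$p_i'=\frac{d_{il}\,p_j'+d_{ij}\,p_l'}{d_{ij}+d_{il}}+O(\sigma_i'),\qquad
\nu_i'=\pm\frac{p_j'-p_l'}{d_{ij}+d_{il}}+O(\sigma_i').$$
Given $v_j'$ and $v_l'$, Lemma~\ref{lem:pack}(2) leaves $O(L)$ possibilities for $v_i'$.

\smallskip\noindent{\em Case 4: some edge $ij$ is steep at both ends.}
Say $\alpha_{ij}\ell_i'\ge\alpha_{ji}\ell_j'$. Take $z\in\Pi_i'$ and $z'\in\Pi_j'$ with $|z-z'|=d_{ij}$. We replace $z'$ by $p_j'$ and apply~\eqref{eq:extent} and~\eqref{eq:mvt} to $B$, with $i$ and $j$ exchanged. This gives
$$\big||z-p_j'|-d_{ij}\big|\le6\alpha_{ji}\ell_j'\le6\alpha_{ij}\ell_i'.$$
Given $v_j'$, Lemma~\ref{lem:steep}(2) leaves $O(L)$ possibilities for $v_i'$.

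\smallskip\noindent{\em Case 5: none of the above.}
Now every edge has exactly one flat end. Direct each edge away from its flat end. Every vertex has out-degree at most one. If some vertex had out-degree zero, its component would have fewer edges than vertices and would be a tree. That vertex would be an anchor, but $B$ is bad. So all out-degrees are one, and there is a directed cycle.

The product $\ell'\sigma'$ cannot decrease along every edge of the cycle. Hence some edge $ij$ is flat at $j$, is steep at $i$, and has $\ell_j'\sigma_j'\le\ell_i'\sigma_i'$. Take $z$ and $z'$ as in Case~4. This time we apply~\eqref{eq:extent} and~\eqref{eq:mvt} to $B'$. By~\eqref{eq:flatextent} at the end $j$, and since $\sigma_i'\le\sigma_i\le\alpha_{ij}$,
$$\big||z-p_j'|-d_{ij}\big|\le8\sigma_j'\ell_j'\le8\sigma_i'\ell_i'\le8\alpha_{ij}\ell_i'.$$
Given $v_j'$, Lemma~\ref{lem:steep}(2) again leaves $O(L)$ possibilities for $v_i'$.
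\end{proof}

\subsection{Solving a good box}
\label{sec:good}

We next show that the weight of an anchor does not enter the running time. We need two results on stratifications. First, a simple set has a Whitney stratification into $O(1)$ smooth semialgebraic strata of constant complexity, which can be computed in $\tO(1)$ time~\cite{Rannou98}. The second is Thom's first isotopy lemma~\cite[Part~I, Section~1.5]{GM88}: if a smooth map is proper on a Whitney stratified set and is a submersion on every stratum, then its restriction to that set is a locally trivial fibration.

\begin{lemma}\label{lem:good}
A good box $B$ with anchor $i$ can be solved in $\tO(\prod_{l\ne i}m_l)$ time.
\end{lemma}
\begin{proof}
We prove the following claim: if every $v_l$ with $l\ne i$ is replaced by a simple subset $D_l\subseteq v_l$, then the resulting box can be solved in $\tO(1)$ time. The lemma then follows as in Observation~\ref{obs:brute}. We split all nodes except $v_i$, and we use the claim both for the final boxes and for the points needed in the merges.

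Let $H$ be the contact graph of $B$. Two disks that are not adjacent in $H$ cannot overlap while all centers are in $\Pi_1\times\cdots\times\Pi_k$. For $A\subseteq\Pi_i$, let $Y(A)$ be the set of configurations with $p_i\in A$, with $p_l\in D_l$ for $l\neq i$, and with no two disks overlapping. We do not require $p_i\in F_i$ here. Our task concerns $Y(v_i)$.

For a component $C$ of $H-i$, let $Z_C$ be the simple set of non-overlapping placements $q=(q_l)_{l\in C}$ with $q_l\in D_l$. Since $i$ lies on no cycle, $C$ contains at most one neighbor $j$ of $i$. Let
$$E_C=\{(p,q)\in\R^2\times Z_C: |p-q_j|\ge d_{ij}\},$$
or $E_C=\R^2\times Z_C$ if there is no such neighbor. For $p\in\Pi_i$, the set $Y(\{p\})$ is the product of the fibers of the sets $E_C$ over $p$.

\smallskip\noindent{\em The critical curves.}
Consider a component $C$ containing a neighbor $j$, and take a Whitney stratification of $Z_C$. For each stratum $S$, the hypersurface $|p-q_j|=d_{ij}$ is transversal to $\R^2\times S$, because its gradient with respect to $p$ is nonzero. Cutting along it therefore gives a Whitney stratification of $E_C$. The projection $(p,q)\mapsto p$ is proper on $E_C$. It is a submersion on the stratum through $(p,q)$, where $q\in S$, unless
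\begin{equation}\label{eq:crit}
|p-q_j|=d_{ij}\quad\text{and}\quad(p-q_j)\cdot\dot q_j=0\ \text{ for every tangent vector $\dot q$ of $S$ at $q$}.
\end{equation}
Let $\Gamma_C$ be the closure of the set of points $p$ for which~\eqref{eq:crit} holds for some $S$ and $q$. It is a simple set. By the isotopy lemma, $E_C$ is a locally trivial fibration over $\R^2\setminus\Gamma_C$.

By cylindrical decomposition, the points $p$ satisfying~\eqref{eq:crit} form $O(1)$ smooth cells, on each of which $q$ can be chosen as a smooth function of $p$ with values in one stratum. Differentiating $|p-q_j|^2=d_{ij}^2$ along such a cell gives
$$(p-q_j)\cdot\dot p=(p-q_j)\cdot\dot q_j=0.$$
So the cells have dimension at most one. Moreover, $\Gamma_C\cap\Pi_i$ consists of $O(1)$ points and smooth arcs, and every tangent of such an arc is perpendicular to a vector of $U_{ij}$. As $U_{ij}$ is a short circular arc, the same is true of every chord. We apply Lemma~\ref{lem:steep}(1) to each point or arc, choosing the points $z_w$ on it. It follows that, at each depth below $v_i$, only $O(L)$ nodes $w$ have $\Pi_w\cap\Gamma_C\neq\emptyset$.

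\smallskip\noindent{\em The algorithm.}
Starting from $v_i$, we split a node $w$ if and only if $\Pi_w$ meets some $\Gamma_C$. We visit $O(L\log n)$ nodes and atoms. Each atom and each merge takes $\tO(1)$ time, since the sets $D_l$ are simple.

It remains to handle a node $w$ that is not split. As $\Pi_w$ is convex, every $E_C$ is a trivial fibration over it. Hence $Y(\Pi_w)$ is homeomorphic to the product of $\Pi_w$ and a fiber, by a map that preserves $p_i$. Since $w\subseteq\Pi_w$ is connected, each component of $Y(\Pi_w)$ contains exactly one component of $Y(w)$. The set $Y(\Pi_w)$ is simple, so we use its components to name the labels and to answer queries. The sample points are taken from the fiber over one point of $w$.
\end{proof}

\subsection{Solving an arbitrary box}
\label{sec:box}

For a box $B$, define $\Phi(B)=\sum_{i=1}^k\prod_{l\ne i}m_l$.

\begin{theorem}\label{theo:box}
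Any box $B$ can be solved in $\tO(\Phi(B))$ time.
\end{theorem}
\begin{proof}
If an entry of $B$ is a simple set, we use Observation~\ref{obs:brute}. If $B$ is blocked, there is nothing to do. If $B$ is good, we use Lemma~\ref{lem:good}. If $B$ is bad, we replace all $k$ nodes by their children in all $O(1)$ ways, solve the resulting boxes recursively, and merge them one index at a time. The cases can be distinguished in $\tO(1)$ time.

We charge to each bad box $B'$ its merges and those of its children that are not bad. This costs $\tO(\Phi(B'))$. If $B'$ has depth $\lambda$, then $\Phi(B')=O(\Phi(B)/2^{\lambda(k-1)})$. As the depth is $O(\log n)$, it suffices to show that the recursion reaches $\tO(2^{\lambda(k-1)})$ bad boxes at depth $\lambda$.

Let $b_e(\lambda)$ be the number of those whose status changed exactly $e$ times on the way from $B$. The Counting Lemma gives $b_0(\lambda)=O(L\cdot 2^{\lambda(k-1)})$. For $e\ge1$, the last change took place between a bad box at some depth $\mu<\lambda$ and one of its $O(1)$ children, which is also bad. Applying the Counting Lemma to that child gives
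$$b_e(\lambda)\le\sum_{\mu<\lambda}b_{e-1}(\mu)\cdot O\big(L\cdot2^{(\lambda-\mu)(k-1)}\big).$$
By induction, $b_e(\lambda)=O\big((L\log n)^{e+1}2^{\lambda(k-1)}\big)$. Since $e\le3\binom k2$, the theorem follows.
\end{proof}

\subsection{Putting everything together}
\label{sec:all}

There may be about $n^k$ tuples of pieces, so we cannot apply Theorem~\ref{theo:box} to all of them. In most tuples, however, some disk is far from all the others, and such tuples can share their labels.

\begin{theorem}\label{theo:main}
Let $k\ge3$ and the ratio of the radii be bounded by constants. A connectivity graph of $X$ can be constructed deterministically in $n^{k-1}L^{O(1)}$ time. Within the same time we can decide whether the disks can move from $\bs$ to $\bt$.
\end{theorem}
\begin{proof}
Let $B=(P_1,\ldots,P_k)$ be a tuple of pieces, and let $B_{-i}$ denote the tuple without $P_i$. Disk $i$ is {\em isolated} in $B$ if $P_i$ is near no piece of $B_{-i}$. The {\em type} of $B$ is the smallest isolated index, or $0$ if there is none. Let $M=O(nL)$ be the total weight of the pieces. For each $i$, the sum of $\prod_{l\neq i}m_l$ over all tuples $B_{-i}$ is at most $M^{k-1}$.

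\smallskip\noindent{\em Type $0$.}
We solve each such tuple by Theorem~\ref{theo:box}. For every $i$, once $B_{-i}$ is fixed, there are only $O(1)$ choices for $P_i$. Hence $\sum_B\Phi(B)=O(M^{k-1})$.

\smallskip\noindent{\em Type $i\ge1$.}
Let $G_i$ be the intersection graph of the pieces of $F_i$. It is connected and has bounded degree. Given $B_{-i}$, delete from $G_i$ the $O(1)$ pieces near a piece of $B_{-i}$. This leaves $O(1)$ components, and the union $\Omega$ of the pieces in a component is connected. All remaining choices of $P_i$ give the same set of isolated disks, and hence the same type.

If that type is $i$, we solve the box $B_{-i}$ for $k-1$ disks by Observation~\ref{obs:brute}. For each $\Omega$ we make a copy of its labels and links, in which every label is replaced by its product with $\Omega$. The copy serves all tuples $B$ with $P_i$ in that component. The total time is $\tO(M^{k-1})$.

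To identify the component of a given piece, we keep $G_i$ in the dynamic connectivity structure of Holm, de Lichtenberg, and Thorup~\cite{HLT01}, which supports edge updates and queries in polylogarithmic amortized time. We delete the $O(1)$ edges concerned, test the piece against the $O(1)$ remaining neighbors of the deleted pieces, and restore the edges.

\smallskip\noindent{\em Links between tuples.}
Now every $\bp\in X_B$ has a label in $B$, and points in the same component of $X_B$ have labels joined by a chain of links. It remains to ensure that the labels of a point $\bp\in X_B\cap X_{B'}$ in $B$ and in $B'$ are joined. By changing one entry at a time, we may assume that $B'$ arises from $B$ by replacing $P_j$ with a piece $P_j'$. Let $D=P_j\cap P_j'$, which is a simple set. Every link added below joins two labels containing a common point, so no link joins different components of $X$.

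Suppose first that disk $j$ is not isolated in one of the two tuples. Given $B_{-j}$, there are $O(1)$ such pairs $P_j,P_j'$. For each of them we combine $D$ with every tuple of atoms of $B_{-j}$, take a sample point in each component of the resulting subset of $X$, and link its labels in $B$ and $B'$. This takes $\tO(M^{k-1})$ time in total.

Suppose next that disk $j$ is isolated in both tuples. Then they have the same isolated disks and the same type $i\le j$. If $i=j$, then $\bp$ has the same label in both, since $P_j$ and $P_j'$ are adjacent in $G_j$.

If $i<j$, we delete from $G_i$ all pieces near a piece of $B_{-i}$ or $B'_{-i}$. In each of the $O(1)$ components we choose a piece $P_i^*$ and a point in it. We also sample every component of $X_{B_{-i}}\cap X_{B'_{-i}}$, using $D$ and the atoms of the other $k-2$ disks. Each sample, together with each chosen point, is a configuration. We link its labels in the two tuples obtained from $B$ and $B'$ by using $P_i^*$ as the $i$-th entry; both have type $i$. Take the sample from the component containing $\bp$ with $p_i$ omitted, and take $P_i^*$ from the component containing $P_i$. The corresponding link completes a chain between the two labels of $\bp$. This construction does not depend on $P_i$, and there are $O(M)$ intersecting pairs $P_j,P_j'$. So it takes $\tO(M\cdot M^{k-2})$ time in total.

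The labels and links now form a connectivity graph of $X$. As $k\ge3$, the time for Lemma~\ref{lem:pieces} is within the bound. A motion exists if and only if $t_i\in F_i$ for all $i$ and the labels of $\bs$ and $\bt$ are in the same component of the graph.
\end{proof}

\begin{corollary}\label{coro:components}
The space $X$ has at most $n^{k-1}L^{O(1)}$ connected components.
\end{corollary}

\begin{corollary}
If the coordinates and the radius are integers bounded by a polynomial in $n$, the motion planning problem for three congruent disks can be solved in $O(n^2\log^{O(1)}n)$ time.
\end{corollary}

\section{The lower bound}
\label{sec:lower}

We now show that the exponent in Corollary~\ref{coro:components} is best possible. The disks form a chain. The last disk is caged, and every other disk is held by its successor in one of many shallow pockets. The pockets become finer along the chain, so that the choice made by one disk does not release its predecessor.

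\begin{theorem}\label{theo:lower}
For every fixed $k\ge2$, there are instances with congruent disks and $L=O(\log n)$ in which $X$ has $\Omega(n^{k-1})$ connected components.
\end{theorem}
\begin{proof}
We first use unit disks and point obstacles. Let $m\geq 2$ be an integer, and put
$$\eta_1=\frac1{1000m},\qquad\gamma_i=\frac{\eta_i^2}{10},\qquad\eta_{i+1}=\frac{\gamma_i}{16m},\qquad\xi=\frac{\gamma_{k-1}}{12}.$$
Let $u_i=(1,0)$ for odd $i$ and $u_i=(0,1)$ for even $i$. Let $c_1$ be the origin and $c_{i+1}=c_i+2u_i$.

\smallskip\noindent{\em The last disk.}
Place three obstacles at distance $1+\xi$ from $c_k$, in the direction $u_{k-1}$ and at angles $\pm2\pi/3$ from it. Let $S_k$ be the closed disk of radius $3\xi=\gamma_{k-1}/4$ about $c_k$. Every point of $\partial S_k$ has squared distance at most $(1+\xi)^2+9\xi^2-3\xi(1+\xi)<1-\xi/2$ from one of the obstacles.

\smallskip\noindent{\em The other disks.}
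Fix $i<k$, and write $\eta=\eta_i$ and $\gamma=\gamma_i$. We use polar coordinates $(t,\theta)$ about $c_{i+1}$ in which $c_i=(2,0)$. Place obstacles at $(3-\gamma,a\eta)$ for $a=0,\ldots,m$. The squared distance from $(t,\theta)$ to the $a$-th obstacle is
\begin{equation}\label{eq:polar}
(3-\gamma-t)^2+4(3-\gamma)\,t\,\sin^2\frac{\theta-a\eta}{2}.
\end{equation}
For $a=1,\ldots,m$, define a pocket and a point in it by
$$S_{i,a}=\{(t,\theta): 2-\gamma/2\le t\le2+\eta,\ (a-1)\eta\le\theta\le a\eta\},\qquad
x_{i,a}=\big(2+\gamma,(a-\tfrac12)\eta\big).$$
All these pockets are within distance $4m\eta_i$ of $c_i$. In particular, for every $i<k$, the pockets of disk $i+1$ (or $S_k$, if $i+1=k$) are within distance $\gamma_i/4$ of $c_{i+1}$.

\smallskip\noindent{\em The configurations.}
By~\eqref{eq:polar}, the squared distance from $x_{i,a}$ to each obstacle placed for disk $i$ is at least $(1-2\gamma)^2+24\sin^2(\eta/4)\ge1+\eta^2$. The obstacles placed for other disks are farther than $1.7$ from $c_i$, for every $i\le k$. In a configuration $(x_{1,a_1},\ldots,x_{k-1,a_{k-1}},c_k)$, the centers $i$ and $i+1$ are at distance at least $2+3\gamma_i/4$, and non-consecutive centers are at distance more than $2.8$. So all $m^{k-1}$ such configurations are free.

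Alone, disk $i$ can move from $x_{i,a}$ radially to $t=1.9$, which only increases~\eqref{eq:polar}. It can then follow that circle and move radially to any $x_{i,a'}$. Hence the points $x_{i,a}$ lie in a single component $F_i$, and all the configurations belong to the same space $X$.

\smallskip\noindent{\em They lie in different components.}
Consider a motion from one of these configurations, and the first moment at which some center reaches the boundary of its set $S_{i,a_i}$ or $S_k$. This is not the center of disk $k$, as shown above. Suppose that it is the center of a disk $i<k$. On a radial side of the pocket, it is within distance $1-\gamma/2$ of an obstacle. On the side $t=2+\eta$, its squared distance to the nearest obstacle is at most $(1-\eta)^2+2\eta^2<1-\eta$. On the side $t=2-\gamma/2$, it is within distance $2-\gamma/4$ of the center of disk $i+1$, which has not left its own set. Each case is a collision. So no center ever leaves its set, and the $m^{k-1}$ configurations are mutually unreachable.

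Every distance to an obstacle used above differs from $1$ by at least $\xi/4$. We may therefore replace each obstacle by a triangular hole lying within distance $\xi^2$ of it, with vertices on a common grid of spacing $m^{-O(1)}$. We enclose everything in a large square and scale to integers. Then $n=3(k-1)(m+1)+13$ and $L=O(\log n)$.
\end{proof}

\section{Concluding remarks}
\label{sec:con}

For a fixed number $k\ge3$ of disks of comparable radii and for polynomially bounded coordinates, we have determined two quantities up to polylogarithmic factors: the largest number of components of $X$, and the time needed to construct its connectivity graph. Both have exponent $k-1$.

Theorem~\ref{theo:lower} is not a lower bound for deciding a single pair $\bs,\bt$, and we do not know whether that can be done in subquadratic time for three disks. We also leave open whether the factor $L^{O(1)}$ can be replaced by $\log^{O(1)}n$ on a real RAM, and whether the bound on the ratio of the radii can be dropped.

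\footnotesize
\normalsize
\appendix
\section{Removing degeneracies}

We justify the decrease of the radii made at the start of Section~\ref{sec:alg}. Using the Voronoi diagram, cover $W$ by $O(n)$ simple sets, in each of which one fixed vertex or edge of $W$ is nearest. Let $D$ be a product of $k$ such sets, or the intersection of two such products. The configurations in $D$ that are free for the radii $r_i-\delta$ form a set $Z(\delta)=\{\bp\in D: h(\bp)\le\delta\}$, where
$$h(\bp)=\max\Big\{0,\ \max_i\big(r_i-\dist(p_i,\partial W)\big),\ \max_{i\ne j}\tfrac12\big(d_{ij}-|p_i-p_j|\big)\Big\}.$$
On $D$, the function $h$ is continuous and its graph is simple. A continuous semialgebraic function on a compact set can be triangulated, so $Z(\delta)$ deformation retracts onto $Z(0)$ for all sufficiently small $\delta>0$. A cylindrical decomposition with $\delta$ as the first variable~\cite{BPR06} has its breakpoints on the $\delta$-axis at simple points, and the components of $Z(\delta)$ do not change between breakpoints. Hence there is a constant $c$, independent of $D$, such that the inclusion $Z(0)\subseteq Z(\delta)$ is a bijection on components for all $\delta\le2^{-cL}$.

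The components of a finite union of compact semialgebraic sets are determined by the components of the sets and of their pairwise intersections. So the decrease induces a bijection on the components of the whole free configuration space. The same argument applies to each disk alone, and therefore the components of $X$ are preserved as well.

Finally, we choose $\delta\in(0,2^{-cL}]$, with $O(L)$ bits, so that no value $r_i-\delta$ equals the distance to $\partial W$ at a Voronoi vertex or the minimum of that distance along a Voronoi edge. Only $O(n)$ values are excluded. Then $\partial F_i$ avoids the Voronoi vertices and crosses the Voronoi edges transversally, so it consists of disjoint simple closed curves.

\end{document}
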